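\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qlbar}{\overline{\Q}_{\ell}}
\newcommand{\gSh}{\gamma^{\mathrm{Sh}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{kottwitz}{Frobenius Traces at Good Primes}
\newtheorem*{basechange}{Base Change for Division Algebras}
\newtheorem*{definitebc}{Base Change for Definite Unitary Groups}
\newtheorem*{galoisreps}{Existence of Galois Representations}
\newtheorem*{potaut}{Functional Equation for Regular Systems}
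\newtheorem*{shahidi}{Properties of Shahidi's Factors}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}

\begin{document}

\title[The Hasse--Weil conjecture in real rank three]{The Hasse--Weil conjecture for simple unitary Shimura varieties of signature $(3,3)$, $(3,4)$ and $(3,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves the Hasse--Weil conjecture, in Serre's formulation, for a class of projective Shimura varieties of dimensions $9$, $12$ and $15$. They are attached to division algebras of degree $6$, $7$ and $8$ over an imaginary quadratic field, and their level is arbitrary. The functional equation holds in each cohomological degree, with the true local factors at all primes of bad reduction. The main step is local: for $6\le n\le 8$, the exterior cube $\gamma$-factors of $\GL_n$ defined through the exceptional group $E_n$ agree up to a constant with those defined by the local Langlands correspondence. This is proved by moving to automorphic forms of another weight, whose exterior cubes are potentially automorphic.
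\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the $L$-functions of the cohomology of certain unitary Shimura varieties, and in particular their Euler factors at the primes of bad reduction.

\subsection*{Historical background and motivation}

Let $X$ be a smooth projective variety over an imaginary quadratic field $F$, and write $H^i_\ell=H^i(X_{\overline F},\Qlbar)$. For a finite place $v\nmid\ell$, with inertia group $I_v$ and residue field of order $q_v$, set
\[
P_v(T)=\det\bigl(1-T\Fr_v\,;\,(H^i_\ell)^{I_v}\bigr),
\]
and let $f_v$ be the Artin conductor exponent of $H^i_\ell$ at $v$. Serre \cite{Se} conjectured that $P_v$ has rational coefficients and that $P_v$ and $f_v$ do not depend on $\ell$. Granting this, set $A=|d_F|^{\dim H^i_\ell}\prod_v q_v^{f_v}$ and
\[
\xi^i(s)=A^{s/2}\prod_{p+q=i}\Gamma_{\C}\bigl(s-\min(p,q)\bigr)^{h^{p,q}}\prod_vP_v(q_v^{-s})^{-1}.
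\]
The \emph{Hasse--Weil conjecture} asserts that $\xi^i$ is meromorphic on $\C$ and that $\xi^i(s)=\pm\,\xi^i(i+1-s)$.

For a Shimura variety the expected route is through automorphic $L$-functions. Kottwitz \cite{Ko} expressed the good Euler factors in this way for the ``simple'' unitary Shimura varieties attached to division algebras. At bad primes, Rapoport \cite{Ra} introduced a semisimple local factor, which can be computed from nearby cycles. For parahoric level the computation rests on Kottwitz's conjecture that the semisimple trace of Frobenius on nearby cycles is central. That conjecture was proved by Haines and Ng\^o \cite{HN} for $\GL$ and $\mathrm{GSp}$, by Rostami \cite{Ro} for the even unitary groups arising from division algebras at inert primes, and in greater generality in \cite{PZ} and \cite{HR}. For results at deeper level, see \cite{SS} and \cite{DHKZ}.

Knowing the local factors does not by itself give the functional equation. In signature $(r,n-r)$ the $L$-functions that occur are those of the $r$-th exterior power on $\GL_n$. One needs a functional equation for them, and one needs its local constants to be the Galois-theoretic ones.

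For $r=2$ the local constants were compared by Henniart \cite{He2}, up to a root of unity, and exactly by Cogdell, Shahidi and Tsai \cite{CST}. For $r=3$ and $n\le8$, Langlands \cite{La} and Shahidi \cite{Sh1}, \cite{Sh2} obtained the continuation and a functional equation from Eisenstein series on $E_6$, $E_7$ and $E_8$. Its local constants are defined by harmonic analysis on those groups. I have not found in the literature a comparison of them with Artin factors that covers all ramified places.

\subsection*{Subject of this paper and statement of the main theorem}

Let $D$ be a central division algebra of degree $n$ over $F$ with an involution of the second kind, and let $G$ be its unitary similitude group. As in \cite{Cl}, I assume that $D$ is split or a division algebra at each place of $F$.

\begin{maintheorem}
Suppose that $G_{\R}$ has signature $(3,3)$, $(3,4)$ or $(3,5)$. Let $X$ be the associated Shimura variety of any neat level, regarded as a variety over $F$, and let $i\ge0$.
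\begin{enumerate}
\item At every finite place $v\nmid\ell$, the representation $H^i_\ell$ satisfies the weight-monodromy conjecture. The polynomial $P_v$ has rational coefficients, and $P_v$ and $f_v$ are independent of $\ell$.
\item The function $\xi^i(s)$ is meromorphic on $\C$, and $\xi^i(s)=\pm\,\xi^i(i+1-s)$.
\end{enumerate}
\end{maintheorem}

Assertion (1) is a fairly direct consequence of \cite{Ko}, base change and local-global compatibility. The meromorphic continuation then follows from \cite{La} and \cite{Sh1}. The contribution of this paper is the functional equation, which rests on the local comparison in Proposition \ref{Pcomparison}.

The theorem falls well short of the general problem, in three respects.
\begin{itemize}
\item It covers only three signatures. For $\min(r,n-r)\ge3$, these are the only ones in which $\wedge^r$ arises from a parabolic subgroup of a reductive group.
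\item The varieties of signature $(3,3)$, which are those of \cite{Ro} with $d=6$, are defined over $\Q$. I treat only their $L$-functions over $F$.
\item I do not identify the sign with the product of the local root numbers.
\end{itemize}

The idea of deducing a local identity from two global functional equations is due to Deligne \cite{De}, and it also underlies \cite{He2} and \cite{CST}. The argument here is closest to that of Gan and Lomel\'i \cite{GL} over function fields, where every Galois $L$-function has a functional equation. Over number fields I use potential automorphy \cite{BLGGT}, \cite{PT} instead. It does not apply to the cohomology of $X$, whose Hodge--Tate weights have multiplicities. It does apply to exterior cubes in other weights, and the local identity is independent of the weight.

\subsection*{Brief outline of this paper}

\textbf{In \S\ref{Snotation}}, I fix conventions. \textbf{In \S\ref{Sgalois}}, I recall the results on Galois representations that are needed. \textbf{In \S\ref{Sdatum}}, I describe the Shimura varieties and determine their local factors at all places. \textbf{In \S\ref{Sgamma}}, I recall the exterior cube $\gamma$-factor and prove the local comparison. \textbf{In \S\ref{Sproof}}, I deduce the Main Theorem.

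\section{Notation and conventions}\label{Snotation}

Throughout, $n\in\{6,7,8\}$. Frobenius elements are geometric and correspond to uniformizers. The local Langlands correspondence for $\GL_d$ is written $\rec$. The letter $\iota$ denotes an isomorphism $\Qlbar\to\C$. For an $\ell$-adic representation $\rho$ and $v\nmid\ell$, I write $\WD_v(\rho)$ for its Frobenius-semisimplified Weil--Deligne representation at $v$, transported to $\C$ by $\iota$. The cyclotomic character has Hodge--Tate weight $-1$.

Every number field carries the additive character $\psi_{\Q}\circ\Tr$, where $\psi_{\Q}$ is the standard character of $\A/\Q$. Its component at a place depends only on the completion there, so I omit additive characters from the notation. The Artin factor of a local parameter $\phi$ is
\[
\gamma(s,\phi)=\epsilon(s,\phi)\,L(1-s,\phi^\vee)/L(s,\phi).
\]
It depends only on the underlying semisimple representation of the Weil group.

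A Weil--Deligne representation is \emph{pure of weight $w$} if its Frobenius eigenvalues are Weil numbers of integral weights and, for every $k\ge0$, the operator $N^k$ maps the part of weight $w+k$ isomorphically to the part of weight $w-k$. The weight-monodromy conjecture says that $\WD_v(H^i_\ell)$ is pure of weight $i$. I use three standard facts.
\begin{itemize}
\item Tensor products and direct summands of pure representations are pure.
\item An extension of two pure representations of the same weight is pure, by the Five Lemma.
\item A pure Frobenius-semisimple representation is determined by its underlying representation of the Weil group \cite[Lemma 1.4]{TY}.
\end{itemize}

\begin{definition}
Let $\Phi=(\Phi_v)$ be a family of local parameters, indexed by all places of $F$ and almost all unramified. Set $\Lambda(s,\Phi)=\prod_vL(s,\Phi_v)$ and $\epsilon(s,\Phi)=\prod_v\epsilon(s,\Phi_v)$. The family is \emph{good} if $\Lambda(s,\Phi)$ and $\Lambda(s,\Phi^\vee)$ converge in a half-plane, extend meromorphically to $\C$, and satisfy
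\[
\Lambda(s,\Phi)=c\cdot\epsilon(s,\Phi)\,\Lambda(1-s,\Phi^\vee)
\]
for some constant $c\in\C^\times$.
\end{definition}

A direct sum of good families is good.

\section{Standard theorems about Galois representations}\label{Sgalois}

Let $L$ be an imaginary CM field, with maximal totally real subfield $L^+$ and complex conjugation $c$. Call a cuspidal automorphic representation $\tau$ of $\GL_d(\A_L)$ \emph{arithmetic} if $\tau\otimes|\det|^{(d-1)/2}$ is regular algebraic and $\tau^c\cong\tau^\vee\otimes|\det|^k$ for some $k\in\Z$.

\begin{galoisreps}[{\cite[Theorem 2.1.1 and \S5.1]{BLGGT}, \cite{Ca}}]
Let $\tau$ be arithmetic. \textbf{Assertion}: There are an integer $w$ and, for each pair $(\ell,\iota)$, a semisimple $\ell$-adic Galois representation $\rho_\tau$ of $L$ such that
\begin{enumerate}
\item $\WD_v(\rho_\tau)\cong\rec(\tau_v)$ for every finite $v\nmid\ell$, and this representation is pure of weight $w$;
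\item for each embedding $\sigma:L\to\C$, the parameter of $\tau$ at $\sigma$ has the form $\bigoplus_j z^{-p_j}\overline z^{\,p_j-w}$ with distinct integers $p_j$, and $\rho_\tau$ is de Rham with Hodge--Tate weights $p_j$ at $\iota^{-1}\sigma$;
\item the $\rho_\tau$ form a totally odd, polarizable, weakly compatible system.
\end{enumerate}
\end{galoisreps}

By class field theory, (1) and (2) also hold for every algebraic Hecke character.

The first two adjectives in (3) mean the following. There is a character $\mu$ of the Galois group of $L^+$ such that, for each complex conjugation $c$, one has $\mu(c)=-1$ and there is a non-degenerate symmetric pairing satisfying
\[
\langle\rho_\tau(g)x,\rho_\tau(cgc)y\rangle=\mu(g)\langle x,y\rangle .
\]

\begin{potaut}[{\cite[Theorem 2.1 and Corollary 2.2]{PT}}]
Let $\mathcal R$ be a weakly compatible system of Galois representations of $L$ which is pure, totally odd and polarizable, and whose Hodge--Tate weights at each embedding are distinct. \textbf{Assertion}: The completed $L$-function of $\mathcal R$ is meromorphic on $\C$ and satisfies
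\[
\Lambda(s,\mathcal R)=\epsilon(s,\mathcal R)\,\Lambda(1-s,\mathcal R^\vee).
\]
The factors at a finite place $v$ are those of the Weil--Deligne representation of any member of $\mathcal R$ with $v\nmid\ell$. The archimedean factors depend only on the weight and the Hodge--Tate weights.
\end{potaut}

It is important below that $\mathcal R$ is not required to be irreducible.

\section{The PEL datum}\label{Sdatum}

\subsection{The global datum}

Fix an imaginary quadratic field $F\subset\C$, a central division $F$-algebra $D$ of dimension $n^2$, and an involution $*$ of $D$ of the second kind. Define a group $G$ over $\Q$ by
\[
G(R)=\{g\in D\otimes_{\Q}R : g^*g\in R^\times\}.
\]

\begin{assumption}
$G_{\R}\cong\GU(3,n-3)$, and $D$ is split or a division algebra at every place of $F$.
\end{assumption}

Equip $G$ with its Shimura datum as in \cite{Ko}, and fix a neat compact open subgroup $K\subset G(\A_f)$. The reflex field is contained in $F$, and $X$ denotes the Shimura variety of level $K$ over $F$. It is smooth and projective of dimension $3(n-3)$. Matsushima's formula gives a finite decomposition
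\[
H^i_\ell=\bigoplus_{\pi}\iota^{-1}(\pi^K)\otimes W^i(\pi).
\]
Here $\pi$ runs over the finite parts, with $\pi^K\neq0$, of cohomological automorphic representations of $G$, and the Galois group acts on $W^i(\pi)$.

Over $F$ the group $G$ is an inner form of $\GL_n\times\GL_1$. The Shimura cocharacter defines an irreducible representation $r$ of the dual group $\GL_n(\C)\times\C^\times$. Its restriction to $\SL_n(\C)$ is $\wedge^3$ or the dual of $\wedge^3$. If $v$ is a place of $F$ over a split prime $p$ at which $\pi$ is unramified, let $t_v(\pi)\in\GL_n(\C)\times\C^\times$ be the Satake parameter of $\pi_p$, viewed as a representation of $G(F_v)=G(\Q_p)$.

\begin{kottwitz}[{\cite[Theorem 1]{Ko}}]
\textbf{Assertion}: There is a number $a(\pi)$, independent of $(\ell,\iota)$, such that for almost all places $v$ over split primes,
\[
\sum_i(-1)^i\,\iota\Tr\bigl(\Fr_v;W^i(\pi)\bigr)=a(\pi)\,q_v^{\dim X/2}\,\Tr r\bigl(t_v(\pi)\bigr).
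\]
\end{kottwitz}

The next statement combines base change to $D^\times$ with the Jacquet--Langlands correspondence. This formulation is that of \cite[\S\S VI.1--VI.2]{HT}; for arbitrary signature see \cite{Cl}, \cite{HL} and \cite[Appendix A]{Far}.

\begin{basechange}
\textbf{Assertion}: There are an algebraic Hecke character $\eta$ of $F$ and a discrete automorphic representation $\Pi$ of $\GL_n(\A_F)$ such that
\begin{enumerate}
\item $\Pi^c\cong\Pi^\vee$;
\item $\Pi_\infty$ has the infinitesimal character of the trivial representation;
\item $\Pi_v\otimes\eta_v$ has Satake parameter $t_v(\pi)$ for almost all $v$ over split primes.
\end{enumerate}
\end{basechange}

\subsection{The local factors of the cohomology}

Fix $\pi$. If $r$ restricts to the dual of $\wedge^3$, replace $\Pi$ by $\Pi^\vee$. By \cite{MW}, there is a factorization $n=dm$ such that
\[
\Pi\otimes|\det|^{(1-n)/2}=\tau_1\boxplus\cdots\boxplus\tau_m ,
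\]
where the $\tau_j$ are twists by powers of $|\det|$ of a single conjugate self-dual cuspidal representation of $\GL_d(\A_F)$. The condition on $\Pi_\infty$ shows that each $\tau_j$ is arithmetic. It also shows that $\rho=\bigoplus_j\rho_{\tau_j}$ has $n$ distinct Hodge--Tate weights at each embedding.

Note that $3(n-1)/2-\dim X/2=3$ is an integer. Hence there is an algebraic Hecke character $\chi$ such that
\begin{equation}\label{Etrace}
\sum_i(-1)^i\,\iota\Tr\bigl(\Fr_v;W^i(\pi)\bigr)=a(\pi)\,\iota\Tr\bigl(\Fr_v;\wedge^3\rho\otimes\rho_\chi\bigr)
\end{equation}
for almost all $v$ over split primes. Indeed, $\chi$ is the product of $|\cdot|^3$ with the powers of $\eta$ and of the central character of $\Pi$ prescribed by $r$.

For each tuple $\mathbf a=(a_1,\dots,a_m)$ with $0\le a_j\le d$ and $\sum_j a_j=3$, set
\[
U_{\mathbf a}=\rho_\chi\otimes\bigotimes_j\wedge^{a_j}\rho_{\tau_j},
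\qquad
\Phi_{\mathbf a,v}=\chi_v\otimes\bigotimes_j\wedge^{a_j}\rec(\tau_{j,v}).
\]
Then $\wedge^3\rho\otimes\rho_\chi=\bigoplus_{\mathbf a}U_{\mathbf a}$. Each $U_{\mathbf a}$ is semisimple, and for $v\nmid\ell$ the representation $\WD_v(U_{\mathbf a})\cong\Phi_{\mathbf a,v}$ is pure of a weight $w(\mathbf a)$ independent of $v$. I call the families $\Phi_{\mathbf a}$, for all $\pi$ and $\mathbf a$, the \emph{basic families}. They do not depend on $(\ell,\iota)$.

\begin{prop}\label{Pcohomology}
For each $i$ there is a finite direct sum $\Phi^i$ of basic families of weight $i$, independent of $(\ell,\iota)$, such that
\begin{enumerate}
\item $\WD_v(H^i_\ell)\cong\Phi^i_v$ for every $(\ell,\iota)$ and every finite $v\nmid\ell$, and
\item $\Phi^i_\infty\cong\bigoplus_{p+q=i}(z^{-p}\overline z^{\,-q})^{\oplus h^{p,q}}$.
\end{enumerate}
\end{prop}

\begin{proof}
\framebox{semisimplification} The places over split primes have density one. By (\ref{Etrace}) and Chebotarev's theorem, the character of $\sum_i(-1)^i[W^i(\pi)]$ is $\iota^{-1}a(\pi)$ times the character of $\bigoplus_{\mathbf a}U_{\mathbf a}$.

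The Hodge--Tate weights of $\rho$ are distinct, so the largest weight of $\wedge^3\rho\otimes\rho_\chi$ at a fixed embedding occurs only once. Some irreducible constituent therefore has multiplicity one, and linear independence of characters gives $a(\pi)\in\Z$.

By Deligne's theorem, $W^i(\pi)$ is pure of weight $i$ at almost all places. Separating weights gives
\[
[W^i(\pi)]=(-1)^ia(\pi)\sum_{w(\mathbf a)=i}[U_{\mathbf a}].
\]
In particular, $(-1)^ia(\pi)\ge0$ whenever the sum is non-empty. Let $\Phi^i$ be the sum of the families $\Phi_{\mathbf a}$, over all $\pi$ and all $\mathbf a$ with $w(\mathbf a)=i$, each taken $(-1)^ia(\pi)\dim\pi^K$ times. The semisimplification of $H^i_\ell$ is the corresponding sum of the $U_{\mathbf a}$.

\framebox{finite places} Each Jordan--H\"older factor of $H^i_\ell$ is a direct summand of some $U_{\mathbf a}$ of weight $i$, so it is pure of weight $i$ at $v$. Purity is preserved by extensions, so $\WD_v(H^i_\ell)$ is pure. It has the same underlying representation of the Weil group as the pure representation $\Phi^i_v$. The two are therefore isomorphic.

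\framebox{the infinite place} The parameter $\Phi^i_\infty$ is a sum of characters $z^{-p}\overline z^{\,p-i}$, where $p$ runs through the Hodge--Tate weights of the semisimplification of $H^i_\ell$. By the Hodge--Tate decomposition \cite{Fal}, the weight $p$ occurs $h^{p,i-p}$ times.
\end{proof}

\section{The exterior cube $\gamma$-factor}\label{Sgamma}

\begin{center}
\emph{This section is independent of the Shimura variety. Its aim is Proposition \ref{Pcomparison}.}
\end{center}

\subsection{Definition and basic properties}

Fix a pinning of the split simply connected group of type $E_n$, and let $M$ be its standard Levi subgroup of type $A_{n-1}$. The dual Levi subgroup $\widehat M$ acts on the first graded piece of the dual nilradical. This action is faithful, because the dual group is adjoint, and its image is $\C^\times\cdot\wedge^3\SL_n(\C)$. Therefore $(g,t)\mapsto t\cdot\wedge^3g$ is a surjection $\GL_n(\C)\times\C^\times\to\widehat M$, with kernel $\{(z,z^{-3})\}$. Dually,
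\[
M\cong\{(g,t)\in\GL_n\times\GL_1:\det g=t^3\}.
\]

Let $k$ be a local field of characteristic zero, $\pi$ an irreducible generic representation of $\GL_n(k)$, and $\chi$ a quasi-character of $k^\times$. The restriction of $\pi\otimes\chi$ to $M(k)$ has a unique constituent that is generic for the pinning and the additive character. Let $\gSh(s,\pi,\chi)$ be the factor that Shahidi attaches to this constituent and the first graded piece, normalized so that it corresponds to $\wedge^3\rec(\pi)\otimes\chi$ for unramified data.

Restricting cusp forms from $\GL_n\times\GL_1$ to $M$ preserves cuspidality and Whittaker coefficients, so Shahidi's global theorem also applies. In this setting his results read as follows.

\begin{shahidi}[{\cite[Theorem 3.5]{Sh2}, with \cite{Sh1} for the continuation}]
\textbf{Assertion}:
\begin{enumerate}
\item $\gSh(s,\pi\otimes|\det|^{t},\chi|\cdot|^{t'})=\gSh(s+3t+t',\pi,\chi)$.
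\item If $k$ is archimedean, or if $\pi$ is a subquotient of a principal series, then
\[
\gSh(s,\pi,\chi)=\gamma\bigl(s,\wedge^3\rec(\pi)\otimes\chi\bigr).
\]
\item Let $k$ be non-archimedean with residue field of order $q$. Fix $\chi$ and supercuspidal representations $\sigma_1,\dots,\sigma_e$ whose ranks sum to $n$. There are non-zero rational functions $R_{\mathbf b}$ of one variable, indexed by the $\mathbf b\in\Z_{\ge0}^e$ with sum $3$, such that
\[
\gSh(s,\pi,\chi)=\prod_{\mathbf b}R_{\mathbf b}\bigl(q^{-s-b_1s_1-\cdots-b_es_e}\bigr)
\]
whenever $\pi$ is the generic subquotient of $\sigma_1|\det|^{s_1}\times\cdots\times\sigma_e|\det|^{s_e}$.
\item Let $\tau$ be a cuspidal representation of $\GL_n$ over a number field and $\chi$ a Hecke character. For every sufficiently large finite set $S$ of places, the partial $L$-functions below are meromorphic on $\C$, and
\[
L^S(s,\wedge^3\tau\otimes\chi)=\prod_{v\in S}\gSh(s,\tau_v,\chi_v)\cdot L^S(1-s,\wedge^3\tau^\vee\otimes\chi^{-1}).
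\]
\end{enumerate}
\end{shahidi}

Property (3) and the non-archimedean case of (2) are instances of Shahidi's multiplicativity. The factor $R_{\mathbf b}$ belongs to the summand $\bigotimes_j\wedge^{b_j}$ of the restriction of $\wedge^3$ to a Levi subgroup.

Define
\[
\delta(s,\pi,\chi)=\frac{\gSh(s,\pi,\chi)}{\gamma\bigl(s,\wedge^3\rec(\pi)\otimes\chi\bigr)}.
\]
The Artin factor also has properties (1) and (3), because it depends only on the representation of the Weil group. Hence so does $\delta$.

\subsection{The comparison for spread weights}

Call an arithmetic representation $\tau$ of $\GL_n(\A_L)$ \emph{spread} if, at each embedding of $L$, the $\binom n3$ sums of three different Hodge--Tate weights are distinct.

\begin{lemma}\label{Lspread}
Let $\tau$ be spread and let $w$ be a finite place of $L$. Then $\delta(s,\tau_w,\theta)$ is independent of $s$ for every quasi-character $\theta$ of $L_w^\times$.
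\end{lemma}

\begin{proof}
Let $S_0$ consist of $w$ and the finite places at which $\tau$ ramifies. Suppose first that $\theta$ has finite order. By \cite[Lemma 4.1.1]{CHT}, there is a Hecke character $\chi$ of finite order with $\chi_w=\theta$ and $\chi_v=1$ for the other $v\in S_0$.

Consider the weakly compatible system $\mathcal R=\wedge^3\rho_\tau\otimes\rho_\chi$. It is pure, and its Hodge--Tate weights are distinct because $\tau$ is spread. The symmetric pairings on $\rho_\tau$ induce symmetric pairings on $\mathcal R$. Their multiplier is the product of $\mu^3$ with the composite of $\rho_\chi$ and the transfer map. The transfer of a complex conjugation is trivial, so this multiplier has value $-1$ on each complex conjugation. Thus $\mathcal R$ is totally odd and polarizable, and the ``Functional Equation for Regular Systems'' applies.

For a large finite set $S\supset S_0$, this gives a second functional equation between the two partial $L$-functions in property (4). Dividing one equation by the other yields
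\[
g_\infty(s)\prod_{v\in S,\ v\nmid\infty}\delta(s,\tau_v,\chi_v)=1,
\]
where $g_\infty$ is the ratio of the archimedean factors. Since $L$ is totally imaginary, $\chi$ is trivial at infinity, so $g_\infty$ does not depend on $\chi$. For finite $v\notin S_0$ the representation $\tau_v$ is unramified, and property (2) gives $\delta(s,\tau_v,\chi_v)=1$, however ramified $\chi_v$ may be. Therefore
\[
\delta(s,\tau_w,\theta)=g_\infty(s)^{-1}\prod_{v\in S_0,\ v\ne w}\delta(s,\tau_v,1)^{-1}.
\]
The right-hand side does not depend on $\theta$.

Now multiply $\theta$ by the unramified characters of finite order. By property (1), the rational function $\delta(s,\tau_w,\theta)$ of $q_w^{-s}$ is unchanged when $q_w^{-s}$ is multiplied by any root of unity. It is therefore constant.

Finally, every quasi-character of $L_w^\times$ is the product of a character of finite order and some $|\cdot|^t$. The general case follows from property (1).
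\end{proof}

\subsection{Globalization}

\begin{definitebc}[{\cite[Corollaire 5.3]{Lab}}]
Suppose that $L^+\ne\Q$ and that $L/L^+$ is unramified at all finite places. Let $H$ be a unitary group in $n$ variables for $L/L^+$ which is compact at infinity and quasi-split at all finite places. Let $\sigma$ be an automorphic representation of $H$. \textbf{Assertion}: There is an isobaric sum $\Sigma$ of conjugate self-dual discrete representations, of total rank $n$ over $L$, which is the base change of $\sigma$ at every archimedean place and every split place.
\end{definitebc}

\begin{lemma}\label{Lglobalize}
Let $k/\Q_p$ be a finite extension. Let $\mathfrak B$ be a component of the variety of supercuspidal supports of $\GL_n(k)$, and let $Z\subsetneq\mathfrak B$ be Zariski closed. Then there are a CM field $L$, a place $w$ with $L_w\cong k$, and a spread representation $\tau$ of $\GL_n(\A_L)$ such that the supercuspidal support of $\tau_w$ lies in $\mathfrak B\setminus Z$.
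\end{lemma}

\begin{proof}
After translating $Z$, it suffices to impose the local condition on $\Sigma=\tau\otimes|\det|^{(n-1)/2}$.

\framebox{the group} By Krasner's lemma and weak approximation, there is a totally real field $L_0$ with a place $u_0$ whose completion is $k$. Choose distinct primes $q_1,q_2\equiv-1\pmod{8p}$ that are unramified in $L_0$, and set
\[
L^+=L_0(\sqrt{q_1q_2}),\qquad L=L^+(\sqrt{-q_1})=L^+(\sqrt{-q_2}).
\]
The two descriptions of $L$ show that $L/L^+$ is unramified at all finite places. Both $-q_1$ and $-q_2$ are squares in $\Q_p$. So $u_0$ splits into two places $u,u'$ of $L^+$, and each of them splits in $L$.

Since $[L^+:\Q]$ is even, a group $H$ as in the theorem above exists \cite[\S3.3]{CHT}. Choose places $w\mid u$ and $w'\mid u'$, and use them to identify $H(L^+_u)$ and $H(L^+_{u'})$ with $\GL_n(k)$.

\framebox{the test function} Let $V$ be the irreducible representation of the compact group $H(L^+\otimes\R)$ whose highest weight at every place is $\lambda_j=2^{n-j}-(n-j)$ for $1\le j\le n$. Let $f_\infty$ be the complex conjugate of its character. Then $f_\infty(1)\neq0$, and $f_\infty$ annihilates every irreducible representation other than $V$.

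Choose a non-zero regular function $z$ on $\mathfrak B$ that vanishes on $Z$. Extended by zero, it is a non-zero element of the Bernstein center \cite{Be}. Hence $h=z*h_0$ is non-zero for some $h_0\in C_c^\infty(\GL_n(k))$. An irreducible representation that is not annihilated by $h$ has supercuspidal support in $\mathfrak B\setminus Z$. In the same way, choose $h'\ne0$ annihilating every irreducible representation that is not supercuspidal.

For a compact open subgroup $K'$ of the finite adelic points of $H$ away from $u$ and $u'$, set
\[
f=f_\infty\otimes h\otimes h'\otimes\mathbf 1_{K'}.
\]
Choose an adelic point $g$, with trivial components away from $u$ and $u'$, such that $f(g)\ne0$. The operator defined by $f$ on $L^2(H(L^+)\backslash H(\A_{L^+}))$ has a continuous kernel, whose value at $(1,g)$ is $\sum_{\gamma\in H(L^+)}f(\gamma g)$. Only finitely many $\gamma$ contribute, and each has its component away from $u$, $u'$ and $\infty$ in $K'$. After shrinking $K'$, only $\gamma=1$ contributes. The operator is then non-zero.

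\framebox{the representation} The quotient is compact, so some automorphic representation $\sigma$ of $H$ is not annihilated by $f$. Let $\Sigma$ be its base change. The component $\Sigma_{w'}$ is supercuspidal, so $\Sigma$ is cuspidal. It is conjugate self-dual and regular algebraic, and $\Sigma_w$ has supercuspidal support in $\mathfrak B\setminus Z$.

At each embedding, the Hodge--Tate weights of $\tau=\Sigma\otimes|\det|^{(1-n)/2}$ are $1,2,4,\dots,2^{n-1}$, up to a common sign and a common translation. Different sets of three of these numbers have different sums, so $\tau$ is spread.
\end{proof}

\subsection{The comparison in general}

\begin{prop}\label{Pcomparison}
Let $k/\Q_p$ be a finite extension, $\pi$ an irreducible generic representation of $\GL_n(k)$, and $\chi$ a quasi-character of $k^\times$. There is a constant $c\in\C^\times$ such that
\[
\gSh(s,\pi,\chi)=c\cdot\gamma\bigl(s,\wedge^3\rec(\pi)\otimes\chi\bigr).
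\]
\end{prop}

\begin{proof}
Let $\sigma_1,\dots,\sigma_e$ be the supercuspidal support of $\pi$, and let $\mathfrak B$ be its component. For a point $y=(q^{-s_1},\dots,q^{-s_e})$ of the torus $\mathbb T=(\C^\times)^e$, let $\pi_y$ be the unique generic subquotient of $\sigma_1|\det|^{s_1}\times\cdots\times\sigma_e|\det|^{s_e}$. Taking supercuspidal supports defines a finite surjective morphism $\mathbb T\to\mathfrak B$.

By property (3), one can write
\[
\delta(s,\pi_y,\chi)=P(q^{-s},y)/Q(q^{-s},y).
\]
Here $P$ and $Q$ are polynomials in the first variable whose coefficients are regular functions on $\mathbb T$, and neither vanishes identically at any $y$. The function $\delta(s,\pi_y,\chi)$ is constant exactly when the coefficient vectors of $P$ and $Q$ at $y$ are proportional. The set $Y$ of such $y$ is therefore Zariski closed.

Suppose that $Y\ne\mathbb T$. Then its image $Z$ in $\mathfrak B$ is closed and has smaller dimension than $\mathfrak B$. Choose $\tau$ and $w$ as in Lemma \ref{Lglobalize}. Since $\tau$ is cuspidal, $\tau_w$ is generic, so $\tau_w\cong\pi_y$ for some $y\notin Y$. This contradicts Lemma \ref{Lspread}. Hence $Y=\mathbb T$, and the proposition is the case $y=(1,\dots,1)$.
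\end{proof}

\section{Proof of the Main Theorem}\label{Sproof}

\begin{lemma}\label{Lgood}
Every basic family $\Phi_{\mathbf a}$ is good.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{Sdatum}.

\framebox{$m=1$} Here $\Phi_{\mathbf a,v}=\wedge^3\rec(\tau_{1,v})\otimes\chi_v$ with $\tau_1$ cuspidal on $\GL_n$. Start from property (4) of Shahidi's factors, with $S$ so large that $\epsilon(s,\Phi_{\mathbf a,v})=1$ for $v\notin S$. By property (2) at the infinite place and Proposition \ref{Pcomparison} at the finite places of $S$, there is a constant $c\ne0$ such that
\[
L^S(s,\Phi_{\mathbf a})=c\prod_{v\in S}\frac{\epsilon(s,\Phi_{\mathbf a,v})\,L(1-s,\Phi_{\mathbf a,v}^\vee)}{L(s,\Phi_{\mathbf a,v})}\cdot L^S(1-s,\Phi_{\mathbf a}^\vee).
\]
Clearing denominators shows that $\Phi_{\mathbf a}$ is good.

\framebox{$m\ge2$} If $\Pi_1$ and $\Pi_2$ are isobaric automorphic representations of general linear groups over $F$, then the family $\rec(\Pi_{1,v})\otimes\rec(\Pi_{2,v})$ is good. This is the Rankin--Selberg functional equation \cite{Co}, together with the compatibility of $\rec$ with the local factors of pairs. It suffices to put $\Phi_{\mathbf a}$ in this form.

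Write $\phi=(\rec(\tau_{1,v}))_v$, a family of dimension $d\le4$. Up to a twist by a Hecke character, $\Phi_{\mathbf a}$ is one of
\[
\wedge^3\phi,\qquad \wedge^2\phi\otimes\phi,\qquad \phi\otimes\phi\otimes\phi .
\]
Every non-zero exterior power of $\phi$ is the family of parameters of an isobaric automorphic representation. For $\wedge^2\phi$ with $d=4$, this is Kim's theorem \cite{Ki}, completed at all places by Henniart \cite{He1}. In all other cases the exterior power is a character, $\phi$ itself, or a twist of $\phi^\vee$. This settles the first two possibilities.

The third possibility requires $m\ge3$, so that $d\le2$. If $d=1$, it is a character. If $d=2$, then $\phi\otimes\phi=\Sym^2\phi\oplus\det\phi$ is automorphic by \cite{GJ}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
\framebox{(1)} By Proposition \ref{Pcohomology}, $\WD_v(H^i_\ell)\cong\Phi^i_v$. This representation is pure of weight $i$ and independent of $(\ell,\iota)$. Frobenius-semisimplification affects neither $P_v$ nor $f_v$, so $\iota P_v$ and $f_v$ are independent of $(\ell,\iota)$. In particular, $\iota P_v$ is fixed by every automorphism of $\C$, so it has rational coefficients.

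\framebox{(2)} The $L$-factor of the character $z^{-p}\overline z^{\,-q}$ of $\C^\times$ is $\Gamma_{\C}(s-\min(p,q))$. Proposition \ref{Pcohomology} therefore gives
\[
\xi^i(s)=A^{s/2}\Lambda(s,\Phi^i).
\]
The family $\Phi^i$ is good by Lemma \ref{Lgood}, so $\xi^i$ is meromorphic.

Poincar\'e duality and the hard Lefschetz theorem give $(H^i_\ell)^\vee\cong H^i_\ell(i)$. Together with the symmetry $h^{p,q}=h^{q,p}$, this shows that $(\Phi^i)^\vee\cong\Phi^i\otimes|\cdot|^i$ at every place. Moreover, $\epsilon(s,\Phi^i)$ is a constant multiple of $A^{-s}$. The functional equation of $\Phi^i$ thus becomes
\[
\xi^i(s)=\kappa\cdot\xi^i(i+1-s)
\]
for a constant $\kappa$. Applying it twice gives $\kappa^2=1$.
\end{proof}

\begin{remark}
The cuspidal representations that contribute to $H^i_\ell$ have consecutive Hodge--Tate weights, so none of them is spread. The spread representations of \S\ref{Sgamma} are defined over other fields. They are related to $X$ only through the local statement of Proposition \ref{Pcomparison}.
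\end{remark}

\begin{thebibliography}{BLGGT}

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[Be]{Be} J. Bernstein, \emph{Le ``centre'' de Bernstein}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[Ca]{Ca} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

\bibitem[Cl]{Cl} L. Clozel, \emph{On the cohomology of Kottwitz's arithmetic varieties}, Duke Math. J. \textbf{72} (1993).

\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[Co]{Co} J. Cogdell, \emph{Lectures on $L$-functions, converse theorems, and functoriality for $\GL_n$}, in Fields Inst. Monogr. \textbf{20}, Amer. Math. Soc., 2004.

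\bibitem[CST]{CST} J. Cogdell, F. Shahidi and T.-L. Tsai, \emph{Local Langlands correspondence for $\GL_n$ and the exterior and symmetric square $\varepsilon$-factors}, Duke Math. J. \textbf{166} (2017).

\bibitem[DHKZ]{DHKZ} P. Daniels, P. van Hoften, D. Kim and M. Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[De]{De} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[Fal]{Fal} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[Far]{Far} L. Fargues, \emph{Cohomologie des espaces de modules de groupes $p$-divisibles et correspondances de Langlands locales}, Ast\'erisque \textbf{291} (2004).

\bibitem[GL]{GL} W. T. Gan and L. Lomel\'i, \emph{Globalization of supercuspidal representations over function fields and applications}, J. Eur. Math. Soc. \textbf{20} (2018).

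\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem[HN]{HN} T. Haines and B. C. Ng\^o, \emph{Nearby cycles for local models of some Shimura varieties}, Compositio Math. \textbf{133} (2002).

\bibitem[HR]{HR} T. Haines and T. Richarz, \emph{The test function conjecture for parahoric local models}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[HL]{HL} M. Harris and J.-P. Labesse, \emph{Conditional base change for unitary groups}, Asian J. Math. \textbf{8} (2004).

\bibitem[HT]{HT} M. Harris and R. Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. \textbf{151}, Princeton Univ. Press, 2001.

\bibitem[He1]{He1} G. Henniart, \emph{Sur la fonctorialit\'e, pour $\GL(4)$, donn\'ee par le carr\'e ext\'erieur}, Mosc. Math. J. \textbf{9} (2009).

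\bibitem[He2]{He2} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010).

\bibitem[Ki]{Ki} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{On the $\lambda$-adic representations associated to some simple Shimura varieties}, Invent. Math. \textbf{108} (1992).

\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in On the stabilization of the trace formula, International Press, 2011.

\bibitem[La]{La} R. Langlands, \emph{Euler products}, Yale Univ. Press, 1971.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[PZ]{PZ} G. Pappas and X. Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013).

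\bibitem[PT]{PT} S. Patrikis and R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. \textbf{151} (2015).

\bibitem[Ra]{Ra} M. Rapoport, \emph{On the bad reduction of Shimura varieties}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol. II, Perspect. Math. \textbf{11}, Academic Press, 1990.

\bibitem[Ro]{Ro} S. Rostami, \emph{Kottwitz's nearby cycles conjecture for a class of unitary Shimura varieties}, Selecta Math. (N.S.) \textbf{23} (2017).

\bibitem[SS]{SS} P. Scholze and S. W. Shin, \emph{On the cohomology of compact unitary group Shimura varieties at ramified split places}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[Se]{Se} J.-P. Serre, \emph{Facteurs locaux des fonctions z\^eta des vari\'et\'es alg\'ebriques (d\'efinitions et conjectures)}, S\'eminaire Delange--Pisot--Poitou, 1969/70, expos\'e 19.

\bibitem[Sh1]{Sh1} F. Shahidi, \emph{On the Ramanujan conjecture and finiteness of poles for certain $L$-functions}, Ann. of Math. \textbf{127} (1988).

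\bibitem[Sh2]{Sh2} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990).

\bibitem[TY]{TY} R. Taylor and T. Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007).

\end{thebibliography}

\end{document}
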